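\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}

\title[Photo-acoustics with plasmonic contrast agents]
{Photo-acoustics with plasmonic contrast agents in the full Maxwell model:\\
A short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
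We consider a plasmonic nano-particle of size $a$, placed in a heterogeneous body and excited at a distance $a^h$ from a resonance. Ghandriche and Sini stated two expansions for this problem, one for the electric energy in the particle and one for the photo-acoustic pressure. Their proof is built on a singularity analysis of the Green's tensor of the body. We give a short proof in which this tensor does not appear. It is replaced by one identity, which comes from the fact that the Maxwell volume potential acts as $-I$ on compactly supported gradients.

We obtain the expansion of the energy under the original hypotheses and with the original remainder. The expansion of the pressure is false as stated when the body absorbs at the location of the particle and the resonance is excited, because it omits the heat produced around the particle. We prove the corrected expansion, again with the original remainder. It reduces to the stated one when there is no absorption at that location.
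\end{abstract}

\maketitle

\section{Introduction and statement of the results}

\subsection{Introduction}
In photo-acoustic imaging, a body $\Omega\subset\R^3$ is lit by an electromagnetic wave. The absorbed energy launches a pressure wave, which is recorded on $\partial\Omega$. A nano-particle $D\subset\Omega$ serves as a contrast agent. We work with the model of \cite{GS}. The electric field solves
\begin{equation}\label{maxwell}
\curl\curl u-\omega^2\mu\,\varepsilon\,u=0\ \text{ in }\R^3,\qquad
u-u^i\ \text{ satisfies the Silver--M\"uller condition},
\end{equation}
where $\mu>0$ is constant. The permittivity $\varepsilon$ equals a constant $\epsilon_\infty>0$ outside $\Omega$, a function $\epsilon_0(\cdot)$ in $\Omega\setminus D$, and the Lorentz permittivity
\[
\epsilon_p=\epsilon_\infty\Big(1+\frac{\omega_p^2}{\omega_0^2-\omega^2+i\gamma\omega}\Big)
\]
in $D$. The incident field $u^i$ is an entire solution for $\varepsilon\equiv\epsilon_\infty$, bounded in $\Omega$ uniformly in $\omega$, for instance a plane wave. With the acoustic constants normalized as in \cite[Section 2.2]{GS}, the pressure solves
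\begin{equation}\label{wave}
\partial_t^2p-\Delta p=0\ \text{ in }\R^3\times\R_+,\qquad
p(\cdot,0)=\Im(\varepsilon)\,|u|^2,\qquad \partial_tp(\cdot,0)=0 .
\end{equation}
We write $(u_1,p)$ for the fields in the presence of the particle and $(u_0,p_0)$ for the fields in its absence. The earlier work closest to ours is the following.

\begin{itemize}
\item \emph{Homogeneous background.} Plasmonic resonances of the Maxwell system are analyzed with layer potentials in \cite{ADM,ARYZ}. In \cite{AM} they are analyzed by perturbing the static volume integral operator, whose spectrum is described in \cite{FP,CDS}.

\item \emph{Heterogeneous background.} Photo-acoustics with plasmonic particles is studied in \cite{TV} for a two-dimensional model and in \cite{GS} for the Maxwell system. In \cite{GS}, the Green's tensor of the body is constructed and its singularity is expanded. The resulting terms are then estimated on three subspaces of $L^2(D)$. The later paper \cite{GS2} quotes the expansion of the energy from \cite{GS}, and \cite{CGS} works with the same Green's tensor.

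\item \emph{Absorbing background.} It is known in optics that a particle changes the absorption of a lossy medium around it; see \cite{NMT} and the references there.
\end{itemize}

Our purpose is to reprove the main result of \cite{GS}, its Theorem 1.1, without the Green's tensor. (We refer throughout to the arXiv version of \cite{GS}.) We freeze the permittivity at the location of the particle, which is a classical device of elliptic theory. We combine this with the fact that the volume potential is $-I$ on compactly supported gradients, which also underlies \cite{CDS}. The outcome is the identity \eqref{key}. It describes the field in the whole of $\Omega$, up to an operator of norm $\cO(a)$. The reduction to the Magnetization operator and the use of Kirchhoff's formula follow \cite{GS}, and the splitting of the resolvent at an eigenvalue is standard, see \cite{AM}.

Because \eqref{key} also controls the field outside the particle, it shows that the second half of \cite[Theorem 1.1]{GS} needs an additional term.

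\subsection{Statement of the results}
Let $\Omega$ and $B$ be bounded $\mathcal C^2$ domains, with $B$ contained in the unit ball. Let $z\in\Omega$ and $D:=z+aB$. Fields given on a subset of $\R^3$ are extended by zero, and the dot denotes the bilinear product of $\mathbb C^3$. Let $N^k$ be the convolution with $\Phi_k(y):=e^{ik|y|}/(4\pi|y|)$. We set $k:=\omega\sqrt{\mu\epsilon_\infty}$ and
\[
P:=-\nabla\dv N^0,\qquad T:=(k^2+\nabla\dv)N^k,\qquad
q:=\frac{\epsilon_0}{\epsilon_\infty}-1\ \text{ in }\Omega .
\]
The operator $P$ is the orthogonal projection of $L^2(\R^3)$ onto gradients. We regard $T$ as acting on fields in $\Omega$.

The Magnetization operator $\nabla M:J\mapsto(PJ)|_B$ is self-adjoint on $L^2(B)$, with $0\le\nabla M\le I$. On the gradients of harmonic functions it has a real orthonormal basis of eigenfunctions $e_n$. The eigenvalues $\lambda_n\in(0,1]$ accumulate only at $1/2$, and the rest of the spectrum is contained in $\{0,\frac12,1\}$; see \cite{FP,CDS}. We fix $\lambda:=\lambda_{n_0}$. As in the lemma of \cite[Section 5.2]{GS}, on which the theorem there depends, we take $\lambda\ne1/2$. Hence $\lambda$ is an isolated point of the spectrum. Let $\Pi$ be the orthogonal projection onto its eigenspace, and set
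\[
f:=\epsilon_0(z)-(\epsilon_0(z)-\epsilon_p)\lambda .
\]
If $\Re\epsilon_0(z)>\epsilon_\infty$, then $f$ vanishes at exactly one real pair $(\omega_{n_0},\gamma_{n_0})$ with $\omega_{n_0}>0$; see Section \ref{sec-energy}.

Viewing $u_0(z)$ as a constant field on $B$, we define the excited mode and its energy in $B$ by
\begin{equation}\label{mode}
V:=\frac1\lambda\,P\big(\Pi u_0(z)\big)\ \text{ in }\R^3,\qquad
\cE:=\|\Pi u_0(z)\|^2_{L^2(B)}
=\sum_{n:\,\lambda_n=\lambda}\Big|u_0(z)\cdot\int_Be_n\Big|^2 .
\end{equation}
Since $P$ is an orthogonal projection and $\nabla M\,\Pi=\lambda\Pi$, we have
\begin{equation}\label{split}
V=\Pi u_0(z)\ \text{ in }B,\qquad \int_B|V|^2=\cE,\qquad
\int_{\R^3}|V|^2=\frac{\cE}{\lambda}.
\end{equation}
In \cite{GS} the eigenvalue is treated as simple, so that only the term $n=n_0$ appears in $\cE$. For a multiple eigenvalue the whole sum is needed. Finally, for $x\in\partial\Omega$ and $s>0$, we set
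\[
p^\star(x,s):=\int_0^s\tau\int_0^\tau p(x,t)\,dt\,d\tau,\qquad
S:=\{y:|y-x|<s\},\qquad S_a:=\frac{S-z}{a},
\]
and we define $p_0^\star$ from $p_0$ in the same way.

\begin{theorem}\label{main}
Let $\epsilon_0$ be of class $\mathcal C^1$ in $\Omega$, with $\Re\epsilon_0>\epsilon_\infty$. Assume that, at $\omega=\omega_{n_0}$,
\begin{equation}\label{small}
\|q\|_{L^\infty(\Omega)}\,\|T\|_{L^r(\Omega)\to L^r(\Omega)}<1
\quad\text{for some } r\in(1,\tfrac32).
\end{equation}
Let $h\in(0,1)$, and let the frequencies satisfy
\begin{equation}\label{freq}
|\omega^2-\omega_{n_0}^2|\sim a^h,\qquad|\gamma-\gamma_{n_0}|\sim a^h .
\end{equation}
Then, for small $a$, problem \eqref{maxwell} has a unique solution $u_1$, and the following hold.

\smallskip
1) The electric energy in the particle is
\begin{equation}\label{energy}
\int_D|u_1|^2=a^3\,\frac{|\epsilon_0(z)|^2}{|f|^2}\,\cE
+\cO\big(a^{\min(3,\,4-3h)}\big).
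\end{equation}

2) Uniformly in $x\in\partial\Omega$ and $s\ge\diam(D)+\dist(x,D)$,
\begin{equation}\label{pressure}
\begin{split}
p^\star(x,s)-p_0^\star(x,s)={}&\frac{a^3}{4\pi}\,\frac{|\epsilon_0(z)|^2}{|f|^2}
\Big[\Im(\epsilon_p)\,\cE+\Im(\epsilon_0(z))\int_{S_a\setminus B}|V|^2\Big]\\
&+\cO\big(a^{\min(3-h,\,4-3h)}\big).
\end{split}
\end{equation}
The same formula holds for every $s>0$ if $\cE$ is replaced by $\int_{S_a\cap B}|V|^2$.
\end{theorem}

The bound on $\|\epsilon_0-\epsilon_\infty\|_{L^\infty(\Omega)}$ assumed in \cite{GS} is spelled out in the proof of Lemma 3.3 there. It reads $(C_2+k^2C_0)\|q\|_{L^\infty}<1$, where $C_2$ and $C_0$ bound $\nabla\nabla N^k$ and $N^k$ on $L^{3/2-\delta}(\Omega)$. It therefore implies \eqref{small}, and 1) is the first assertion of \cite[Theorem 1.1]{GS}. The second assertion there is, under the same conditions on $(x,s)$,
\begin{equation}\label{printed}
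p^\star(x,s)-p_0^\star(x,s)=\frac{a^3}{4\pi}\,\frac{|\epsilon_0(z)|^2}{|f|^2}\,
\Im(\epsilon_p)\,\cE+\cO\big(a^{\min(3-h,\,4-3h)}\big).
\end{equation}
This formula cannot be proved in general, as the next corollary shows. Note that $\min(3-h,4-3h)>3-2h$.

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{main}, let $x\in\partial\Omega$ and $s\ge\diam(D)+\dist(x,D)$.
\begin{enumerate}[\rm(a)]
\item If $\Im\epsilon_0(z)=0$, then \eqref{printed} holds. For any $\epsilon_0$, the right-hand side of \eqref{printed} gives the part of $p^\star$ generated by the heat deposited in $D$.
\item If $\Im\epsilon_0(z)\ne0$ and $\cE$ stays bounded below as $a\to0$, then \eqref{printed} is false for every such $(x,s)$. The omitted term has exact order $a^{3-2h}$.
\item The two terms in \eqref{pressure} combine to give
\begin{equation}\label{cancel}
p^\star-p_0^\star=-\frac{a^3}{4\pi}\,\frac{|\epsilon_0(z)|^2}{|f|^2}\,
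\Im(\epsilon_0(z))\int_{\R^3\setminus S_a}|V|^2+\cO\big(a^{\min(3-h,\,4-3h)}\big).
\end{equation}
In particular, $p^\star-p_0^\star=\cO(a^{\min(3-h,\,4-3h)})$ for fixed $s>|x-z|$.
\end{enumerate}
\end{corollary}

\subsection{Consequences for the inversion}\label{sec-inv}
The cancellation in \eqref{cancel} can be checked by hand when $B$ is the unit ball and $\lambda=1/3$. With $c:=u_0(z)$ and $\hat\xi:=\xi/|\xi|$, we have
\[
V=c\ \text{ in }B,\qquad
V(\xi)=\frac{c-3(c\cdot\hat\xi)\hat\xi}{|\xi|^3}\ \text{ outside }B .
\]
Thus $\cE=\frac{4\pi}3|c|^2$ and $\int_{\R^3\setminus B}|V|^2=2\cE$: there is twice as much energy around the particle as inside it. Once $S$ covers this near field, the bracket in \eqref{pressure} becomes $\Im(\epsilon_p+2\epsilon_0(z))\,\cE=3\Im(f)\,\cE$, which vanishes at the resonance. The first term $\Im(\epsilon_p)\,\cE$ alone does not vanish there if $\Im\epsilon_0(z)\neq0$ and $c\ne0$. Section \ref{sec-app} gives an explicit configuration of this kind.

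The inversion in \cite{GS} uses a signal of order $a^{3-2h}$ that persists after the arrival time. By Theorem \ref{main} and \eqref{cancel}, the signal of this order is instead a transient, concentrated around $s=|x-z|$. Its amplitude still carries the resonant factor $|f|^{-2}$, but it is not visible at a fixed later time. We do not develop a modified reconstruction here.

\begin{remark}
The discrepancy arises in the proof of \cite[Lemma 2.3]{GS}. The function $\vartheta_6(\xi)=\int_{(S\cap\Omega)\setminus D}\Phi_0^6(y-\xi)\,dy$ is treated there as bounded on $D$, whereas it is at least of order $a^{-3}$. In \cite{GS2}, the absorption of the body is assumed small and is kept in a remainder of size $\|\Im\epsilon_0\|_{L^\infty}$, which covers the additional term.
\end{remark}

In Section \ref{sec-proof} we derive Theorem \ref{main} from a representation of $u_1$ and two elementary lemmas. These three statements are proved in Section \ref{sec-LS}. Section \ref{sec-app} contains the proof of Corollary \ref{cor}.

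\section{Proof of Theorem \ref{main}}\label{sec-proof}

We set
\[
\rho(y):=|y-z|,\qquad\|\cdot\|_D:=\|\cdot\|_{L^2(D)},\qquad
\eta:=\frac{\epsilon_0(z)-\epsilon_p}{\epsilon_0(z)},\qquad
\sigma:=\frac{\epsilon_0(z)}{f},
\]
and we denote by $r'>3$ the exponent conjugate to $r$. The constants in $\lesssim$ and $\cO$ do not depend on $a$, $\omega$, $\gamma$, $x$ or $s$. The following statements are proved in Section \ref{sec-LS}.

\begin{lemma}\label{lem-u0}
The field $u_0$ is bounded in $L^{r'}(\Omega)$ and, for each $\theta\in(0,1)$, in $\mathcal C^{0,\theta}$ of a fixed ball centered at $z$.
\end{lemma}

\begin{lemma}\label{lem-dip}
For $J\in L^2(D)$, we have $|PJ|\lesssim a^{3/2}\rho^{-3}\|J\|_D$ where $\rho\ge2a$, and
\begin{equation}\label{weighted}
\|\rho\,PJ\|_{L^2(\R^3)}\lesssim a\|J\|_D,\qquad
\|\rho\,PJ\|_{L^r(\Omega)}\lesssim a^{3/2}\|J\|_D .
\end{equation}
\end{lemma}

\begin{proposition}\label{prop}
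There is a linear operator $R:L^2(D)\to L^2(\Omega)$ with
\begin{equation}\label{R}
\|RJ\|_{L^2(\Omega)}\lesssim a\|J\|_D,\qquad
\|RJ\|_{L^r(\Omega)}\lesssim a^{3/2}\|J\|_D,
\end{equation}
such that problem \eqref{maxwell} is equivalent to
\begin{equation}\label{rep}
u_1=u_0+\eta\,Pu_D+Ru_D\ \text{ in }\Omega,\qquad u_D:=u_1|_D .
\end{equation}
\end{proposition}

\subsection{The field in the particle and proof of (\ref{energy})}\label{sec-energy}
We first estimate $f$. Put $\zeta:=\omega_0^2-\omega^2+i\gamma\omega$ and $b:=(1-\lambda)\epsilon_0(z)+\lambda\epsilon_\infty$. Then
\[
f=b\,\frac{\zeta-\zeta_*}{\zeta},\qquad \zeta_*:=-\frac{\lambda\epsilon_\infty\omega_p^2}{b}.
\]
Since $\Re b\ge\lambda\epsilon_\infty$, we have $-\omega_p^2\le\Re\zeta_*<0$. So $\zeta=\zeta_*$ determines $(\omega_{n_0},\gamma_{n_0})$, and $\omega_0^2<\omega_{n_0}^2\le\omega_0^2+\omega_p^2$. Under \eqref{freq}, $\Re(\zeta-\zeta_*)=\omega_{n_0}^2-\omega^2$ and $\Im(\zeta-\zeta_*)=\cO(a^h)$. Hence
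\begin{equation}\label{sigma}
|f|\sim a^h,\qquad|\sigma|\sim a^{-h},\qquad 1-\eta\lambda=1/\sigma .
\end{equation}

Let $\nabla M_D$ and $\Pi_D$ be the analogues of $\nabla M$ and $\Pi$ on $D$. They are unitarily equivalent to $\nabla M$ and $\Pi$, because $P$ commutes with translations and dilations. In particular, $V_a(y):=V((y-z)/a)$ satisfies
\[
V_a=\Pi_Du_0(z)\ \text{ in }D,\qquad
\lambda V_a=P\big(\Pi_Du_0(z)\big)\ \text{ in }\R^3,\qquad \|V_a\|_D^2=a^3\cE .
\]
Since $\eta\to1/\lambda$ and $\lambda$ is isolated, $|1-\eta t|\gtrsim1$ for all $t\ne\lambda$ in the spectrum. The spectral theorem gives
\begin{equation}\label{resolvent}
L:=(I-\eta\nabla M_D)^{-1}=\sigma\Pi_D+Q,\qquad \Pi_DQ=0,\qquad\|Q\|\lesssim1 .
\end{equation}

Restricted to $D$, equation \eqref{rep} reads $u_D=L(u_0+Ru_D)$. On $L^2(D)$ we have $\|LR\|\lesssim a^{1-h}$, which tends to $0$. So this equation has a unique solution, which determines $u_1$ through \eqref{rep}, and
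\begin{equation}\label{apriori}
\|u_D\|_D\lesssim a^{-h}\|u_0\|_D\lesssim a^{3/2-h}.
\end{equation}
Let $U:=Lu_0(z)=\sigma V_a+Qu_0(z)$ in $D$. By Lemma \ref{lem-u0} with $\theta=1-h$, and by \eqref{R} and \eqref{apriori},
\begin{equation}\label{close}
\|u_D-U\|_D\lesssim a^{-h}\big(\|u_0-u_0(z)\|_D+\|Ru_D\|_D\big)\lesssim a^{5/2-2h}.
\end{equation}
The two terms of $U$ are orthogonal, so $\|U\|_D^2=a^3|\sigma|^2\cE+\cO(a^3)$. Moreover,
\[
\big|\,\|u_D\|_D^2-\|U\|_D^2\,\big|\le\|u_D-U\|_D\big(\|u_D\|_D+\|U\|_D\big)\lesssim a^{4-3h}.
\]
This proves \eqref{energy}.

\subsection{The pressure and proof of (\ref{pressure})}
Kirchhoff's formula for \eqref{wave} is $p(x,t)=\partial_t\big[\frac1{4\pi t}\int_{|y-x|=t}p(y,0)\big]$. Integrating it twice gives
\begin{equation}\label{kirchhoff}
4\pi p^\star(x,s)=\int_{S\cap\Omega}\Im(\varepsilon)|u_1|^2,\qquad
4\pi p_0^\star(x,s)=\int_{S\cap\Omega}\Im(\epsilon_0)|u_0|^2 .
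\end{equation}
(The formulas extend from smooth to integrable initial data by density.) Let $s>0$ be arbitrary, and set
\[
w:=u_1-u_0=\eta Pu_D+Ru_D,\qquad G:=\Im(\epsilon_0)\,\overline{u_0}.
\]
By \eqref{R} and \eqref{apriori}, $\|w\|_{L^2(\Omega)}\lesssim a^{3/2-h}$. Expanding $|u_0+w|^2$, we get $4\pi(p^\star-p_0^\star)=I_1+I_2+I_3$, with the three terms defined below.

\begin{enumerate}
\item \emph{Estimation of} $I_1:=\int_{S\cap D}\Im(\epsilon_p-\epsilon_0)\big(|u_0|^2+2\Re(\overline{u_0}\cdot w)\big)$.

Since $\|u_0\|_D\lesssim a^{3/2}$, the Cauchy--Schwarz inequality gives $I_1=\cO(a^{3-h})$.

\smallskip
\item \emph{Estimation of} $I_2:=2\Re\int_{S\cap\Omega}G\cdot w$.

This term is constant for $s\ge\diam(\Omega)$, so we may assume $s\le\diam(\Omega)$. By the symmetry of $P$,
\begin{align*}
\int_{S\cap\Omega}G\cdot w={}&\int_{S\cap\Omega}G\cdot Ru_D
+\eta\int_{S\cap\Omega}\frac{G-G(z)}{\rho}\cdot\rho\,Pu_D\\
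&-\eta\int_{S\setminus\Omega}G(z)\cdot Pu_D
+\eta\int_DP\big(1_S\,G(z)\big)\cdot u_D .
\end{align*}
Each of the four integrals is $\cO(a^{3/2}\|u_D\|_D)$. Indeed, Lemma \ref{lem-u0} with $\theta>1-3/r'$ shows that $G$ and $(G-G(z))/\rho$ are bounded in $L^{r'}(\Omega)$. So the first two integrals are covered by H\"older's inequality, \eqref{R} and \eqref{weighted}. For the third, we use the pointwise bound of Lemma \ref{lem-dip}. For the fourth, we use the field of a uniformly polarized ball: for $c\in\mathbb C^3$ and $\nu:=(y-x)/|y-x|$,
\[
P(1_Sc)=\frac c3\ \text{ in }S,\qquad
P(1_Sc)(y)=\frac{s^3}{3|y-x|^3}\big(c-3(c\cdot\nu)\nu\big)\ \text{ outside }S .
\]
This field is bounded by $|c|$ for all $x$ and $s$. By \eqref{apriori}, $I_2=\cO(a^{3-h})$.

\smallskip
\item \emph{Computation of} $I_3:=\int_{S\cap\Omega}\Im(\varepsilon)|w|^2$.

By \eqref{sigma}, $\sigma\eta\lambda=\sigma-1$. Therefore, in $\Omega$,
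\[
w-\sigma V_a=\eta P(u_D-U)+\eta P\big(Qu_0(z)\big)-V_a+Ru_D .
\]
By \eqref{close} and \eqref{R}, the $L^2(\Omega)$-norm of the right-hand side is $\cO(a^{3/2}+a^{5/2-2h})$. Both $w$ and $\sigma V_a$ have norm $\cO(a^{3/2-h})$, and $\Im\varepsilon=0$ outside $\Omega$. Hence
\[
I_3=|\sigma|^2\int_S\Im(\varepsilon)|V_a|^2+\cO(a^{3-h}+a^{4-3h}).
\]
In $\R^3\setminus D$ we have $|\varepsilon-\epsilon_0(z)|\lesssim\rho$. Replacing $\varepsilon$ by $\epsilon_0(z)$ there costs, by \eqref{weighted}, at most a constant times
\[
|\sigma|^2\,\|\rho V_a\|_{L^2(\R^3)}\|V_a\|_{L^2(\R^3)}\lesssim a^{4-2h}.
\]
After the change of variables $y=z+a\xi$, we obtain
\[
I_3=a^3|\sigma|^2\Big[\Im(\epsilon_p)\int_{S_a\cap B}|V|^2
+\Im(\epsilon_0(z))\int_{S_a\setminus B}|V|^2\Big]+\cO(a^{3-h}+a^{4-3h}).
\]
\end{enumerate}

Adding the three terms gives the formula for arbitrary $s>0$. If $s\ge\diam(D)+\dist(x,D)$, then $B\subset S_a$ up to a null set, and \eqref{split} gives \eqref{pressure}. This completes the proof of Theorem \ref{main}. \qed

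\section{The Lippmann--Schwinger equation and proof of Proposition \ref{prop}}\label{sec-LS}

\subsection{The background problem}
We use two standard facts.
\begin{itemize}
\item The operator $\nabla\nabla N^0$, and hence $P$, is bounded on $L^m(\R^3)$ for $1<m<\infty$. This is the Calder\'on--Zygmund inequality \cite[Theorem 9.9]{GT}.
\item For a compactly supported $F\in L^2$, the field $(k^2+\nabla\dv)N^kF$ is the unique radiating solution in $H_{loc}(\curl)$ of $\curl\curl v-k^2v=k^2F$. Consequently, \eqref{maxwell} is equivalent to the following equation in $L^2(\Omega)$, see \cite{KL,CDK}:
\begin{equation}\label{LS}
u-T\big((\varepsilon/\epsilon_\infty-1)\,u\big)=u^i .
\end{equation}
\end{itemize}

We write $T=-P+K$. The operator $K$ is the convolution with $k^2\Phi_kI+\nabla\nabla(\Phi_k-\Phi_0)$. Since $\Phi_k-\Phi_0$ is an entire function of $(k,|y|)$, this kernel and its $k$-derivative are $\cO(1/|y|)$ on bounded sets. Thus $T$ is bounded on $L^m(\Omega)$ for $1<m<\infty$, and it depends continuously on $k$ in norm. Also, $1/|y|$ is locally square integrable, so Minkowski's inequality gives
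\begin{equation}\label{K}
\|KF\|_{L^2(\Omega)}\lesssim\|F\|_{L^1(\Omega)} .
\end{equation}

The operator $T$ is its own transpose, so it has the same norm on $L^r$ and on $L^{r'}$. By the Riesz--Thorin theorem, its norm on $L^2$ is no larger. By \eqref{small} and a Neumann series, the operator
\[
AF:=F-T(qF)
\]
has a bounded inverse on $L^r(\Omega)$, $L^2(\Omega)$ and $L^{r'}(\Omega)$, uniformly for $\omega$ near $\omega_{n_0}$. This is the only use of \eqref{small}.

\begin{proof}[Proof of Lemma \ref{lem-u0}]
By \eqref{LS}, $u_0=A^{-1}u^i$, which is bounded in $L^{r'}(\Omega)$. From $\dv(\epsilon_0u_0)=0$ and $\curl\curl=-\Delta+\nabla\dv$, we get in $\Omega$
\[
-\Delta u_0=F+\nabla g,\qquad F:=\omega^2\mu\,\epsilon_0u_0,\qquad
g:=u_0\cdot\nabla\epsilon_0/\epsilon_0 .
\]
On a ball $O\Subset\Omega$ centered at $z$, the field $u_0-N^0(1_OF)-\nabla N^0(1_Og)$ is therefore harmonic. So a bound for $u_0$ in $L^m(O)$, with $1<m<\infty$, gives a bound in $W^{1,m}$ of a smaller ball. Taking $m=r'>3$ shows that $u_0$ is bounded near $z$. We can then repeat the argument with any finite $m$, and Morrey's embedding concludes the proof.
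\end{proof}

\subsection{The field of a source supported in the particle}

\begin{proof}[Proof of Lemma \ref{lem-dip}]
We have $\|J\|_{L^1}\lesssim a^{3/2}\|J\|_D$, and the kernel of $P$ is $\cO(|y|^{-3})$ away from $0$. This gives the pointwise bound. It yields \eqref{weighted} in the region $\rho\ge2a$, because
\[
\int_{\rho\ge2a}\rho^{-4}\lesssim a^{-1},\qquad \int_\Omega\rho^{-2r}<\infty .
\]
In the region $\rho<2a$, H\"older's inequality and $3/r>2$ give, for any $F\in L^2$,
\begin{equation}\label{near}
\|\rho F\|_{L^2(\rho<2a)}\le2a\|F\|_{L^2},\qquad
\|\rho F\|_{L^r(\rho<2a)}\lesssim a^{3/r-1/2}\|F\|_{L^2}\le a^{3/2}\|F\|_{L^2}.
\end{equation}
We apply this to $F=PJ$, whose $L^2$-norm is at most $\|J\|_D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Set $\beta:=1+q(z)=\epsilon_0(z)/\epsilon_\infty$ and $\tilde q:=q-q(z)$, so that $|\tilde q|\lesssim\rho$ in $\Omega$. In $D$, the particle changes $\varepsilon/\epsilon_\infty$ by $(\epsilon_p-\epsilon_0)/\epsilon_\infty=-(\eta\beta+\tilde q)$. Hence \eqref{LS} reads
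\[
u_1=u_0-A^{-1}T\big((\eta\beta+\tilde q)\,u_D\big).
\]
This is \eqref{rep}, if we define
\[
RJ:=-A^{-1}T\big((\eta\beta+\tilde q)J\big)-\eta PJ .
\]

It remains to prove \eqref{R}. Write $PJ=\nabla\phi$ with $\phi:=-\dv N^0J\in H^1_{loc}(\R^3)$. Fix $\chi\in\mathcal C_c^\infty(\Omega)$ equal to $1$ near $z$, and set $v:=\nabla(\chi\phi)$. Since $\chi\phi$ has compact support in $\Omega$,
\[
Tv=\nabla(k^2+\Delta)N^k(\chi\phi)=-v,\qquad\text{and so}\qquad
Av=\beta v-T(\tilde qv).
\]
It follows that
\[
-T\big((\eta\beta+\tilde q)J\big)-\eta Av=-\eta\beta\,(TJ+v)+T\big(\tilde q\,(\eta v-J)\big).
\]
We apply $A^{-1}$ and use $TJ=KJ-PJ$. With $d:=v-PJ$, we arrive at
\begin{equation}\label{key}
RJ=\eta\,d+A^{-1}\Big[-\eta\beta\,(KJ+d)+T\big(\tilde q\,(\eta PJ+\eta\,d-J)\big)\Big].
\end{equation}

The field $d=\nabla((\chi-1)\phi)$ vanishes in a fixed neighborhood of $z$, and outside it $|\phi|+|\nabla\phi|\lesssim\|J\|_{L^1}$. Together with \eqref{K}, this shows that $d$ and $KJ$ are $\cO(a^{3/2}\|J\|_D)$ in $L^2(\Omega)$, hence also in $L^r(\Omega)$. By \eqref{weighted} and \eqref{near}, $\tilde q\,PJ$ and $\tilde qJ$ are $\cO(a\|J\|_D)$ in $L^2(\Omega)$ and $\cO(a^{3/2}\|J\|_D)$ in $L^r(\Omega)$. Since $\eta$ is bounded, and $T$ and $A^{-1}$ are bounded on both spaces, \eqref{key} gives \eqref{R}.
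\end{proof}

\section{Appendix: the heat produced around the particle}\label{sec-app}

\subsection{Proof of Corollary \ref{cor}}
(a) The first claim is immediate from \eqref{pressure}. By \eqref{kirchhoff}, the heat deposited in $D$ contributes $\frac1{4\pi}\Im(\epsilon_p)\int_D|u_1|^2$ to $p^\star$. So the second claim follows from \eqref{energy}.

\smallskip
(b) In view of \eqref{pressure}, \eqref{split} and \eqref{sigma}, it suffices to show that $\int_{S_a\setminus B}|V|^2\gtrsim\cE$. Let $\nu:=(x-z)/|x-z|$, and let $O_\nu$ be the ball of radius $1$ centered at $3\nu$. It is disjoint from $B$. It is also contained in $S_a$ for small $a$, because for $\xi\in O_\nu$ we have
\[
|z+a\xi-x|<|x-z|-2a<\dist(x,D)\le s .
\]
Now let $J=\Pi c\ne0$ with $c\in\mathbb C^3$. The moment $j:=\int_BJ$ is nonzero, since $j\cdot\overline c=\|J\|^2_{L^2(B)}$. Moreover,
\[
PJ(\xi)=\frac{j-3(j\cdot\hat\xi)\hat\xi}{4\pi|\xi|^3}+\cO(|\xi|^{-4})
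\qquad\text{as }|\xi|\to\infty .
\]
Thus $PJ$ is harmonic and not identically zero in the connected set $\{|\xi|>1\}$, so it vanishes on no ball there. The continuous function $(\nu,J)\mapsto\int_{O_\nu}|PJ|^2$ is therefore positive. It has a positive minimum as $\nu$ ranges over the unit vectors of $\R^3$ and $J$ over the unit vectors of the finite-dimensional space $\Pi(\mathbb C^3)$. This gives the required bound.

\smallskip
(c) By \eqref{split} and $f=(1-\lambda)\epsilon_0(z)+\lambda\epsilon_p$,
\[
\Im(\epsilon_p)\,\cE+\Im(\epsilon_0(z))\int_{\R^3\setminus B}|V|^2
=\frac{\cE}{\lambda}\,\Im f=\cO(a^h).
\]
Inserting this in \eqref{pressure} gives \eqref{cancel}. For fixed $s>|x-z|$, we have $|\xi|\gtrsim1/a$ outside $S_a$. Since $V=\cO(|\xi|^{-3})$, the integral in \eqref{cancel} is then $\cO(a^3)$. \qed

\subsection{A counterexample to (\ref{printed})}
Let $u^i$ be a plane wave, let $B$ be the unit ball, and let $\lambda=1/3$. Take the constant permittivity $\epsilon_0=\epsilon_\infty(1+t+it)$ in $\Omega$. For small $t>0$, the hypotheses of Theorem \ref{main} and those of \cite{GS} hold, and $(\omega_{n_0},\gamma_{n_0})$ does not depend on $z$.

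At $\omega=\omega_{n_0}$, the field $u_0=A^{-1}u^i$ is not identically zero in $\Omega$. We choose $z$ with $u_0(z)\ne0$. The field $u_0$ is continuous in $\omega$ with values in $L^2(\Omega)$, so $u_0(z)$ is continuous in $\omega$ by Lemma \ref{lem-u0}. Hence $\cE=\frac{4\pi}{3}|u_0(z)|^2$ stays bounded below, while $\Im\epsilon_p\to-2t\epsilon_\infty\neq0$.

The leading term of \eqref{printed} thus has exact order $a^{3-2h}$. The same is true if $\cE$ is replaced by any one of its terms in \eqref{mode} with a nonzero limit. But for fixed $s>|x-z|$, the left-hand side of \eqref{printed} is $o(a^{3-2h})$, by Corollary \ref{cor}(c).

\end{document}
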